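\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm,enumerate,geometry,parskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\supp}{supp}

\title{Bounding the complexity of arbitrary reals\\ by the complexity of random reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The halting probability of a universal prefix-free machine has the largest initial segment complexity of all left-c.e.\ reals, up to an additive constant. A long-standing question, recorded by Miller and Nies, asks whether the Martin-L\"of random reals play the same role for arbitrary reals: given $X$, is there a random $Y$ with $K(X\restr_n)\leq K(Y\restr_n)+O(1)$?

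We show that the answer is positive when the complexity of $Y$ is measured by any computable upper bound on $K$, such as prefix-free complexity with an arbitrary computable time bound. The constant does not depend on $X$. We may even read $g(n)$ additional bits of $Y$ and subtract $g(n)$ from its complexity, for any computable nondecreasing $g$. On the other hand, we show that with $K$ itself this fails for every unbounded such $g$. The case of $K$ and bounded $g$ is the original question, and remains open.
\end{abstract}

\section{Introduction}
Suppose that we are shown a real $X$ and must respond with a Martin-L\"of random real $Y$ whose first $n$ bits are, for every $n$, at least as hard to describe as the first $n$ bits of $X$. In terms of prefix-free complexity, we require that
\begin{equation}\label{eq:question}
K(X\restr_n)\leq K(Y\restr_n)+O(1).
\end{equation}
If $X$ is left-c.e., Solovay showed that the halting probability $\Omega$ of any universal prefix-free machine will do (see \cite[Chapter 9]{DH}). It is more expensive to \emph{compute} $X$ from $\Omega$. Barmpalias and Lewis-Pye \cite{BLhalt} proved that $n+\epsilon\log n$ bits of $\Omega$ suffice for $n$ bits of $X$ when $\epsilon>1$, and that $\epsilon=1$ is not enough even when $X$ is another omega number. A criterion for general nondecreasing redundancy was then given in \cite{BFL}.

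For arbitrary reals, the cost of computation is the same. Ku\v{c}era \cite{Kucera} and G\'acs \cite{Gacs} showed that every real is computable from a random real. This is possible with redundancy $\epsilon\log n$ for each $\epsilon>1$ \cite{BLopt}, but not for $\epsilon=1$ \cite{BLT}. It is not known whether the cost disappears, as it does for $\Omega$, when we only compare complexities. Whether every $X$ has a random $Y$ satisfying \eqref{eq:question} is Question 9.8 of Miller and Nies \cite{MN}.

The difficulty is that the complexity of a random real oscillates. If $n$ has binary expansion $1Y\restr_k$, then $Y\restr_n$ has a description of length $n+O(\log\log n)$, well below the usual $n+K(n)$; this goes back to Martin-L\"of \cite{ML}, and see also \cite{MY}. So $X$ must be compressible at lengths which spell out the random real $Y$, however little randomness $X$ itself has.

There has been recent progress on both sides. Barmpalias and Liu \cite{BLiu} showed that the stronger requirement $K(X\restr_n\mid Y\restr_n)=O(1)$ cannot always be met. Zhao \cite{Zhao} obtained \eqref{eq:question} with $Y$ Kurtz random, and also with $Y$ of effective dimension 1. Wang \cite{Wang} used the oscillations above to give necessary conditions on a random upper bound.

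In this paper we keep the Martin-L\"of randomness of $Y$, the equality of lengths and the constant error. We restrict instead the resources available for describing $Y$.

\begin{defi}[Computable information content measures]
A computable information content measure is a computable function $I:2^{<\omega}\to\Nat$ such that $\sum_\sigma 2^{-I(\sigma)}<\infty$.
\end{defi}

Up to additive constants, these are exactly the computable upper bounds on $K$. Some of them agree with $K$ infinitely often up to a constant, and some characterise Martin-L\"of randomness in the same way as $K$ does \cite{BDNM}. The descriptions in the previous example are easy to decode, so suitable choices of $I$ display these oscillations too.

\begin{thm}\label{thm:main}
Let $I$ be a computable information content measure. There is a constant $c$ such that for every real $X$ there is a Martin-L\"of random real $Y$ with
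\[
K(X\restr_n)\leq I(Y\restr_n)+c\quad\text{for all $n$.}
\]
More generally, if $g:\Nat\to\Nat$ is computable and nondecreasing, the same holds with $I(Y\restr_{n+g(n)})-g(n)$ in place of $I(Y\restr_n)$.
\end{thm}

Let $K^t(\sigma)$ be the length of a shortest program which prints $\sigma$ within $t(|\sigma|)$ steps. If $t$ is computable, then $\min\{K^t(\sigma),3|\sigma|\}$ is a computable information content measure. So for every computable time bound $t$, every real $X$ has a random $Y$ with $K(X\restr_n)\leq K^t(Y\restr_n)+O(1)$. The same reasoning applies to the complexity defined by any prefix-free machine with computable domain, in particular by any machine with computable halting probability.

Our second result shows that the computability of $I$ cannot be dropped from the general form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:neg}
Let $g:\Nat\to\Nat$ be computable, nondecreasing and unbounded. There is a real $X$ such that no real $Y$ satisfies $K(X\restr_n)\leq K(Y\restr_{n+g(n)})-g(n)+O(1)$.
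\end{thm}

For bounded $g$ this inequality is just \eqref{eq:question}. We do not settle that case, so the question of Miller and Nies remains open for $K$ itself.

The proof of Theorem \ref{thm:main} does not code $X$ into $Y$. It uses the bits of $X$ as a source of chance, draws candidates for $Y$ with them, and replaces the candidates that turn out not to be random. Several of its ingredients have precedents. Our sampling is the interval algorithm of Han and Hoshi \cite{HH}, and a related interval code is used in \cite{Zhao}. Replacing failed samples from the survivors resembles the method of Aldous and Vazirani \cite{AV}. Level-dependent thresholds and rebuilding at many time scales are familiar from data structures \cite{IKR,BS}. We collect the probabilistic tools in Section \ref{sec:prelim} and prove both theorems in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}
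We refer to \cite{DH} for algorithmic randomness. Reals are infinite binary sequences, with bits indexed from 1. Logarithms are to base 2, and $\lambda$ is the uniform measure. There is a $\Pi^0_1$ class of positive measure all of whose members are Martin-L\"of random. We use the coding theorem in the following form.

\begin{lem}[Coding]\label{lem:coding}
If $b:2^{<\omega}\to[0,\infty)$ is left-c.e.\ and $\sum_\sigma 2^{-|\sigma|}b(\sigma)<\infty$, then $b(\sigma)=O(2^{|\sigma|-K(\sigma)})$.
\end{lem}

We also need the standard inequalities of Ville and of Doob and Kolmogorov.

\begin{lem}[Maximal inequalities]\label{lem:max}
Let $(V_n)$ be a martingale with $V_0$ constant, and let $p>0$.
\begin{enumerate}[\rm(i)]
\item If $(V_n)$ is nonnegative, then $\Pr[\exists n\ V_n\geq p]\leq V_0/p$.
\item If each $V_n$ has variance at most $v$, then $\Pr[\exists n\ |V_n-V_0|\geq p]\leq v/p^2$.
\end{enumerate}
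\end{lem}

A function on $2^\omega$ is \emph{simple} if it takes nonnegative rational values and depends on finitely many bits. A probability measure $\nu$ is \emph{simple} if it has a simple density with respect to $\lambda$. Its support $\supp\nu$ is the clopen set on which the density is positive. Both kinds of object have finite codes.

The next lemma says that we can sample from $\nu$ accurately enough to bound the values of given functions, while reading only one random bit for every $D$ functions.

\begin{lem}[Sampling]\label{lem:sample}
Let $\nu$ be a simple measure, $(a_n)_{n\geq1}$ a computable sequence of simple functions, and $D$ a positive integer. To each real $u$ we can assign clopen sets $\supp\nu=Z_0(u)\supseteq Z_1(u)\supseteq\cdots$ so that the following hold when $u$ is uniformly distributed.
\begin{enumerate}[\rm(i)]
\item The values of $Z_n$ form a finite partition of $\supp\nu$ into nonempty sets, and $\Pr[Z_n=Z]=\nu(Z)$. Hence $\nu(Q\mid Z_n)$ is a martingale for every Borel set $Q$.
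\item $\E\,\max_{Z_n}a_n\leq 2^{11}D^2\int a_n\,d\nu$.
\item From $n$ and the first $\floor{n/D}$ bits of $u$ we can either compute $Z_0(u),\dots,Z_n(u)$, or declare $u$ to be \emph{unsettled at $n$}. Moreover $\sum_{n\geq1}\Pr[u\text{ is unsettled at }n]\leq16D$.
\end{enumerate}
The procedure in {\rm(iii)} is uniform in $\nu$, $(a_n)$ and $D$.
\end{lem}
\begin{proof}
Let $M=(32D)^2$. We define partitions $\mathcal Z_n$, starting with $\mathcal Z_0=\{\supp\nu\}$. Given $Z\in\mathcal Z_{n-1}$, let $\bar a$ be the mean of $a_n$ under $\nu(\cdot\mid Z)$. Split $Z$ into the set $Z^0$ where $a_n\leq M\bar a$ and the sets $Z^j$, $j\geq1$, where $2^{j-1}M\bar a<a_n\leq2^jM\bar a$. The nonempty pieces form $\mathcal Z_n$. (If $\bar a=0$ then $Z^0=Z$.)

Assign to each $Z\in\mathcal Z_n$ an interval $J_Z$ of length $\nu(Z)$, so that these intervals partition $[0,1]$ and refine those for $\mathcal Z_{n-1}$. Let $Z_n(u)$ be the set whose interval contains $0.u$. This gives (i). For $y\in Z^j$ we have $\max_{Z^j}a_n\leq M\bar a+2a_n(y)$, and integration gives (ii).

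By Markov's inequality $\nu(Z^j\mid Z)\leq2^{1-j}/M$ for $j\geq1$. Therefore
\[
\sum_j\sqrt{\nu(Z^j\mid Z)}\leq1+\frac4{\sqrt M}=1+\frac1{8D}\leq2^{1/(4D)},
\qquad\text{and so}\qquad
\sum_{Z\in\mathcal Z_n}\sqrt{\nu(Z)}\leq2^{n/(4D)}.
\]
The first $\ell=\floor{n/D}$ bits of $u$ confine $0.u$ to a closed interval of length $2^{-\ell}$. Declare $u$ unsettled at $n$ if this interval lies in no single $J_Z$ with $Z\in\mathcal Z_n$. The probability that this happens and $Z_n(u)=Z$ is at most $\min\{\nu(Z),2^{1-\ell}\}\leq\sqrt{2^{1-\ell}\nu(Z)}$. So $u$ is unsettled at $n$ with probability at most $2\cdot2^{-n/(4D)}$. The sum of these bounds is at most $16D$.
\end{proof}

\section{Random upper bounds on initial segment complexity}\label{sec:main}
We prove Theorem \ref{thm:main} in the following more general form, in which the functions $f_n$ may depend on any finite number of bits.

\begin{thm}\label{thm:general}
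Let $(f_n)_{n\geq1}$ be a computable sequence of simple functions with $\sum_n\int f_n\,d\lambda<\infty$, and let $P$ be a $\Pi^0_1$ class of positive measure. There is a constant $c$ such that for every $X$ there is $Y\in P$ with $f_n(Y)\leq2^{n-K(X\restr_n)+c}$ for all $n\geq1$.
\end{thm}

To obtain Theorem \ref{thm:main}, let $P$ consist of random reals and put $f_n(y)=2^{h(n)-I(y\restr_{h(n)})}$, where $h(n)=n+g(n)$. Since $h$ is injective, $\sum_n\int f_n\,d\lambda\leq\sum_\sigma2^{-I(\sigma)}<\infty$.

\subsection{Reduction to a covering problem}
From now on $x$ is a uniformly distributed real, and $\E$ denotes expectation over $x$.

\begin{defi}[Problems and payments]
A \emph{problem} consists of a simple measure $\nu$, a computable sequence $(a_n)_{n\geq1}$ of simple functions with $\sum_na_n\leq1$ everywhere, and a computable sequence $P_0\supseteq P_1\supseteq\cdots$ of clopen sets with $\nu(P_0)=1$. Write $P=\bigcap_sP_s$. The members of $P\cap\supp\nu$ are \emph{admissible}, and the problem is \emph{feasible} if $\nu(P)\geq1/2$.

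A \emph{payment} is a sequence $(b_n)_{n\geq1}$ such that $b_n(x)$ is a nonnegative left-c.e.\ function of $x\restr_n$, uniformly in $n$. It \emph{covers the problem up to $N$} if for every $x$ there is an admissible $y$ with $a_n(y)\leq b_n(x)$ for all $n\leq N$.
\end{defi}

The normalisations in this definition are harmless.

\begin{lem}[Normalisation]\label{lem:norm}
Let $\mu$ be a simple measure, let $(f_n)$ be a computable sequence of simple functions with $\Lambda=\sum_n\int f_n\,d\mu<\infty$, let $P$ be a $\Pi^0_1$ class, and let $\theta\in(0,1]$ be rational. Uniformly in $\mu,(f_n),P,\theta$ we can enumerate finitely many problems, each with a positive integer multiplier, such that:
\begin{enumerate}[\rm(i)]
\item the multipliers sum to at most $(2+\log(1/\theta))(1+8\Lambda/\theta)$;
\item if $\mu(P)\geq\theta$, then one of the problems is feasible, and each of its admissible reals $y$ lies in $P\cap\supp\mu$ and satisfies $f_n(y)=r\cdot a_n(y)$ for all $n$, where $r$ is its multiplier.
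\end{enumerate}
\end{lem}
\begin{proof}
Let $(P_s)$ be a decreasing clopen approximation to $P$. For $e\geq0$ let $G_{e,s}$ be the set where $\sum_{n\leq s}f_n\leq2^e$, and let $G_e=\bigcap_sG_{e,s}$. Let $a^e_n$ equal $2^{-e}f_n$ on $G_{e,n}$ and $0$ elsewhere, so that $\sum_na^e_n\leq1$.

Say that $e$ is \emph{needed} if $e=0$ or $\mu(G_{e-1})<1-\theta/2$. This is a c.e.\ condition. By Markov's inequality a needed $e\geq1$ satisfies $2^e<4\Lambda/\theta$, so the sum of $2^e$ over the needed $e$ is at most $1+8\Lambda/\theta$.

For each needed $e$ put $Q_s=P_s\cap G_{e,s}$. For each $i\geq0$ with $2^{-i}\geq\theta/2$, wait for the first $s$ with $\mu(Q_s)\leq2^{-i}$. If it appears and $\mu(Q_s)>0$, enumerate the problem given by $\mu(\cdot\mid Q_s)$, $(a^e_n)$ and $Q_s,Q_{s+1},\dots$, with multiplier $2^e$. This gives (i).

If $\mu(P)\geq\theta$ and $e$ is the largest needed number, then $\mu(P\cap G_e)\geq\theta/2$. The least $i\geq0$ with $\mu(P\cap G_e)\geq2^{-i-1}$ then yields a problem as in (ii).
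\end{proof}

The main work is in the following statement. The parameter $d$ is the depth of a recursion.

\begin{prop}\label{prop:main}
There are a constant $F$ and an effective procedure which assigns to each problem and each $d\in\Nat$ a payment $(b_n)$ such that, for every $N$:
\begin{enumerate}[\rm(i)]
\item $b_n(x)$ depends only on bits of $x$ at positions divisible by $2^d$;
\item $\sum_{n\leq N}\E\,b_n\leq F\cdot4^d$;
\item if the problem is feasible, then the payment covers it up to $N$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:general} from Proposition \ref{prop:main}]
Apply Lemma \ref{lem:norm} with $\mu=\lambda$ and a positive rational $\theta\leq\lambda(P)$. Take the payments with $d=0$ for the resulting problems, and add them with their multipliers. We obtain a payment $(b_n)$ with $\sum_n\E\,b_n<\infty$.

For every $X$ and $N$, the closed set of $y\in P$ with $f_n(y)\leq b_n(X)$ for all $n\leq N$ is nonempty. By compactness some $Y$ belongs to all of these sets. Finally, $b_n(X)=O(2^{n-K(X\restr_n)})$ by Lemma \ref{lem:coding}, with a constant independent of $X$.
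\end{proof}

\subsection{Construction of the payments}
The idea is to draw many independent samples from $\nu$, using the bits of $x$, and to pay for all of them. Most $x$ will keep a sample that meets $P$. For the others, we locate the first index at which the samples have lost too much measure. There we start a new problem, whose measure is formed from the samples at the preceding index.

As $P_s$ shrinks, this first index decreases, and there is no bound on the number of times it moves. We therefore cannot pay for each new problem in full. Most new problems are paid for only along a stretch of indices of small total weight, and are extended further only for those $x$ on which an older problem has failed.

Fix a problem and a depth $d$. Fix also a large integer $k$, to be chosen at the end independently of both. We call the indices $n\geq1$ \emph{levels}. By a \emph{stage} we mean an $s$ with $\nu(P_s)\geq1/2$. The stages form an initial segment of $\Nat$, which is all of $\Nat$ if the problem is feasible.

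\paragraph{Samples.}
Let $D=2^{d+2}k$. For $1\leq l\leq2k$ let $u^l$ consist of the bits of $x$ at the positions $2^d(2l-1)+iD$, $i\geq0$. These positions are distinct odd multiples of $2^d$, and $x\restr_n$ contains the first $\floor{n/D}$ bits of each $u^l$. Let $Z^l_n=Z_n(u^l)$ be given by Lemma \ref{lem:sample}.

Divide the samples into two \emph{teams} $A=\{1,\dots,k\}$ and $B=\{k+1,\dots,2k\}$. For a team $T$ and $n\geq0$ put
\[
\nu^T_n=\frac1k\sum_{l\in T}\nu(\cdot\mid Z^l_n),\qquad V^T_s(n)=1-\nu^T_n(P_s).
\]
Then $V^T_s(n)$ is nondecreasing in $s$, it is a martingale in $n$, and $V^T_s(0)\leq1/2$.

\paragraph{Blocks and windows.}
Give level $n$ the weight $w_n=(\int a_n\,d\nu+2^{-n})/2$. The weights are positive rationals with sum at most 1. Two levels are in the same \emph{$j$-block} if they give the same value to $\floor{2^j\sum_{i<n}w_i}$. The $j$-blocks are intervals, and there are at most $2^j$ of them. There is a single $0$-block, and each $j$-block is the union of at most two $(j+1)$-blocks. Every level forms a $j$-block by itself for all large $j$.

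The \emph{rank} $\rho(n)$ is the least $j$ such that $n$ is the first level of a $j$-block. For $n\geq m$, let $\gamma(m,n)$ be the largest $j$ such that $m$ and $n+1$ are in the same $j$-block. This is nonincreasing in $n$, and
\begin{equation}\label{eq:light}
\sum_{n\geq m,\ \gamma(m,n)\geq j}w_n\leq2^{-j}.
\end{equation}
Let $\delta_j=2^{-21-\floor{j/8}}$. Two stages are in the same \emph{$j$-window} if they give the same value to $\floor{(1-\nu(P_s))/\delta_j}$. There are at most $1/\delta_j$ such windows, and each is a union of $(j+1)$-windows. Blocks and windows do not depend on $x$.

\paragraph{Roots.}
Let $p_j=\frac34-\frac1{8(j+1)}$, so that $5/8=p_0<p_1<\cdots<3/4$. Team $T$ \emph{marks} level $n$ at stage $s$ if $V^T_s(n)\geq p_{\rho(n)}$. Thus the first level of a large block is marked more readily than the levels that follow it in the block. Let $t^T(s)$ be the least level marked by $T$ at stage $s$, or $\infty$ if there is none, and let $t(s)=\min\{t^A(s),t^B(s)\}$. All three functions are nonincreasing.

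A \emph{root} is a finite value of $t$. A root $m$ has \emph{type $A$} if $t^A(s)=m$ at the first stage with $t(s)=m$, and \emph{type $B$} otherwise. Its \emph{source} is taken from the other team: it is $\mu_m=\nu^B_{m-1}$ for type $A$, and $\mu_m=\nu^A_{m-1}$ for type $B$. If $t(s)=m$, then $m-1$ is either $0$ or a level that neither team marks at stage $s$. Hence
\begin{equation}\label{eq:margin}
t(s)=m\ \Longrightarrow\ \mu_m(P_s)>1/4.
\end{equation}
A root $m$ is \emph{alive} at stage $s$ if $\mu_m(P_s)\geq1/8$.

For each root $m$ define
\[
f^m_n=2^{\floor{\gamma(m,n)/4}}a_n\ \text{ for }n\geq m,\qquad f^m_n=0\ \text{ for }n<m.
\]
Apply Lemma \ref{lem:norm} to $\mu_m$, $(f^m_n)$, $P$ and $\theta=1/8$. Let $(b^m_n)$ be the sum, with multipliers, of the payments of depth $d+1$ for the resulting problems. We have magnified the demands at levels close to $m$, so that we can later scale down the payments there.

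\paragraph{Which roots are paid for.}
A root $m$ is \emph{$j$-fresh} at stage $s$ if it lies in the same $j$-block as $t(s)$, and $m=t(s')$ for some $s'\leq s$ in the same $j$-window as $s$. For $n\geq t(s)$ let $m_j(s,n)$ be the largest root $\leq n$ which is $j$-fresh at stage $s$. Then
\[
n\geq m_0(s,n)\geq m_1(s,n)\geq\cdots\geq t(s),
\]
and $m_j(s,n)=t(s)$ for all large $j$. We say that a root $m$ is \emph{used at level $n$} if $m=m_j(s,n)$ for some $s$ and $j$ such that
\begin{enumerate}[\hspace{0.5cm}(a)]
\item $\gamma(m,n)\geq j-1$, or
\item $j\geq1$, and $m_{j-1}(s,n)$ is different from $m$ and is not alive at stage $s$.
\end{enumerate}
Finally put
\begin{equation}\label{eq:pay}
b^\ast_n=\sum_{l=1}^{2k}\max_{Z^l_n}a_n\ +\sum_{m\text{ used at }n}2^{-\floor{\gamma(m,n)/4}}\,b^m_n.
\end{equation}
Let $b_n(x)=1$ if $n\leq d$ or some $u^l$ is unsettled at $n$, and let $b_n(x)=b^\ast_n(x)$ otherwise.

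This defines a payment. Indeed, if no $u^l$ is unsettled at $n$, then from $x\restr_n$ we can compute the samples up to level $n$. These allow us to enumerate the roots used at $n$, together with their sources. The definition of $b_n$ at depth $d$ refers only to payments at the same level $n$ and depth $d+1$, and to none if $d\geq n$. So the recursion terminates. Clause (i) of Proposition \ref{prop:main} follows by the same recursion.

\subsection{Proof of Proposition \ref{prop:main}}
Fix $N$. We prove (ii) and (iii), for all problems at once, by downward induction on $d$. If $d\geq N$ then $b_n=1$ for all $n\leq N$, and both clauses hold provided that $F\geq1$. So assume that they hold at depth $d+1$. We begin with (iii).

\begin{lem}[Covering]
If the problem is feasible, then $(b_n)$ covers it up to $N$.
\end{lem}
\begin{proof}
Fix $x$. Since $a_n\leq1$, it suffices to find an admissible $y$ with $a_n(y)\leq b^\ast_n(x)$ for all $n\leq N$. If there is no root $\leq N$, then $V^A_s(N)<3/4$ for all $s$. So some $Z^l_N$ meets $P$, and any $y$ in the intersection will do.

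Now suppose that there is a root $\leq N$. We first check that
\begin{equation}\label{eq:closed}
\text{a root $m$ which is used at $n$ is used at every $n'$ with $m\leq n'\leq n$.}
\end{equation}
Let $s,j$ witness that $m$ is used at $n$. Clearly $m_j(s,n')=m$. If (a) holds for $n$ then it holds for $n'$. Suppose that (b) holds for $n$, and let $m''=m_{j-1}(s,n)$. If $n'\geq m''$ then (b) holds for $n'$. Otherwise $m<n'+1\leq m''$. Both $m$ and $m''$ lie in the $(j-1)$-block of $t(s)$, so (a) holds for $n'$. This proves \eqref{eq:closed}.

For each large $s$ we have $t(s)\leq N$. Take the least $j$ such that $m_j(s,N)$ is alive at stage $s$; it exists by \eqref{eq:margin}. This root is used at $N$, by (a) if $j=0$ and by (b) otherwise. Some root $m$ is selected in this way for infinitely many $s$, and so $\mu_m(P)\geq1/8$.

By Lemma \ref{lem:norm} and the induction hypothesis, there is $y\in P\cap\supp\mu_m$ with $f^m_n(y)\leq b^m_n(x)$ for all $n\leq N$. For $m\leq n\leq N$, the second sum in \eqref{eq:pay} is at least $a_n(y)$, by \eqref{eq:closed}. For $n<m$ the first sum is at least $a_n(y)$, because $y\in Z^l_{m-1}$ for some $l$.
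\end{proof}

It remains to bound the cost. Call a root \emph{$j$-principal} if it equals $t(s)$, where $s$ is either the first stage of a $j$-window or the first stage at which $t$ lies in some particular $j$-block. Let $E_j$ be the event that
\[
V^T_s(n)-V^T_{s'}(n)>1/8
\]
for some team $T$, some $n\geq0$, and some stages $s'\leq s$ in the same $j$-window.

\begin{lem}[Used roots are principal]\label{lem:principal}
Suppose that $m$ is used at $n$. Then either $m$ is $(\gamma(m,n)+1)$-principal, or there is $j\geq1$ such that $m$ is $j$-principal and $E_{j-1}$ occurs.
\end{lem}
\begin{proof}
Let $s,j$ be witnesses, and let $s'$ be the first stage in the $j$-window of $s$ with $t(s')=m$. If $s'$ is the first stage of that window, then $m$ is $i$-principal for every $i\geq j$. Otherwise let $m'=t(s'-1)$, so that $m<m'\leq\infty$. Since $m$ is the largest root $\leq n$ which is $j$-fresh at stage $s$,
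\begin{equation}\label{eq:jump}
\text{$m'>n$, or $m'$ lies outside the $j$-block of $m$.}
\end{equation}
Suppose that (a) holds, and let $i=\gamma(m,n)+1\geq j$. The $i$-block of $m$ does not contain $n+1$, and is included in the $j$-block of $m$. So either alternative of \eqref{eq:jump} puts $m'$ outside it. Hence $m$ is $i$-principal in all cases.

Suppose that (b) holds, and let $m''=m_{j-1}(s,n)>m$. We have $m''=t(s'')$ for some $s''\leq s$ in the $(j-1)$-window of $s$. By \eqref{eq:margin}, $\mu_{m''}(P_{s''})>1/4$, whereas $\mu_{m''}(P_s)<1/8$. So $E_{j-1}$ occurs. Also $s''<s'$, so if $m'$ is defined then $m'\leq m''\leq n$. By \eqref{eq:jump}, $m$ is $j$-principal in all cases.
\end{proof}

We count principal roots one team at a time. Let $Q^T_j$ be the set of finite values $t^T(s)$, where $s$ is either the first stage of a $j$-window or the first stage at which $t^T$ lies in some particular $j$-block. This set depends only on the samples of team $T$.

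Every $j$-principal root $m$ of type $T$ belongs to $Q^T_j$. Indeed, $t^T(s)=m$ at every stage with $t(s)=m$. Moreover $t^T\geq t$, so $t^T$ cannot enter a block at an earlier stage than $t$ does, if $t$ enters it at all.

\begin{lem}[Few principal roots]\label{lem:few}
We always have $|Q^T_j|\leq2^{22+j}$. Moreover $\E\,|Q^T_j|\leq C\cdot2^{j/8}/k$ for an absolute constant $C$.
\end{lem}
\begin{proof}
The first bound holds because there are at most $1/\delta_j$ windows and $2^j$ blocks. For the second, call a finite value of $t^T$ a \emph{top}. Whether $n$ is a top depends only on the samples of $T$ up to level $n$.

Let $P^\ast$ be the intersection of $P_s$ over all stages. The martingale $1-\nu^T_n(P^\ast)$ starts at a value at most $1/2$. It is the average of $k$ independent variables in $[0,1]$, so its variance is at most $1/(4k)$. If there is a top, this martingale reaches $5/8$. By Lemma \ref{lem:max},
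\begin{equation}\label{eq:top}
\Pr[\text{there is a top}]\leq16/k.
\end{equation}
So the first stages of windows contribute at most $16/(k\delta_j)$ to $\E\,|Q^T_j|$.

For $i\geq1$ let $N_i$ be the number of $(i-1)$-blocks which contain a top of rank at least $i$. We claim that, for $r\geq1$,
\begin{equation}\label{eq:geom}
\Pr[N_i\geq r+1]\leq\frac{p_{i-1}}{p_i}\cdot\Pr[N_i\geq r].
\end{equation}
List the blocks counted by $N_i$ in increasing order. If the $r$th one exists and is followed by another $(i-1)$-block, let $v$ be the first level of that next block. The event that $v$ takes a given value is determined by the samples up to that level, so we may condition on these samples.

Let $s$ be the first stage at which $T$ marks a level $\leq v$. It exists since there is a top below $v$, and $s\geq1$ since $\nu(P_0)=1$. As $\rho(v)\leq i-1$, we have $V^T_{s-1}(v)<p_{i-1}$. If $N_i\geq r+1$, then some $n>v$ of rank at least $i$ is a top. It must be so at a stage before $s$, and hence $V^T_{s-1}(n)\geq p_i$. By Lemma \ref{lem:max} this has conditional probability at most $p_{i-1}/p_i$, which proves \eqref{eq:geom}.

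Since $p_i-p_{i-1}=1/(8i(i+1))$, inequalities \eqref{eq:top} and \eqref{eq:geom} give $\E\,N_i\leq128\,i(i+1)/k$.

An $(i-1)$-block contains at most one level of rank $i$, so there are at most $N_i$ tops of rank $i$. Only level 1 has rank $0$. A $j$-block which contains a top either contains a top of rank at most $j$ or is counted by $N_{j+1}$. So the expected number of such blocks is at most $16/k+\sum_{i\leq j+1}\E\,N_i=O((j+1)^3/k)$. Adding the two contributions proves the lemma.
\end{proof}

\begin{lem}[Sudden losses are rare]\label{lem:rare}
For every $j\geq1$ we have $\Pr[E_{j-1}]\leq2^{21+j}\cdot2^{-jk/128}$.
\end{lem}
\begin{proof}
Fix a team $T$ and a $(j-1)$-window. Let $Q$ be the set of reals that lie in $P_s$ at the first stage of the window, but not at all of its stages. Then $\nu(Q)\leq\delta_{j-1}$.

If this team and window witness $E_{j-1}$, then $\nu^T_n(Q)>1/8$ for some $n$. So more than $k/16$ of the $l\in T$ satisfy $\sup_n\nu(Q\mid Z^l_n)>1/16$. These events are independent, and by Lemma \ref{lem:max} each has probability at most $16\delta_{j-1}$. The total probability is therefore at most
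\[
2^k(16\delta_{j-1})^{k/16}=2^{-(1+\floor{(j-1)/8})k/16}\leq2^{-jk/128}.
\]
There are two teams and at most $2^{20+j}$ windows.
\end{proof}

For a team $T$ and any level $m$, let $f^m=\sum_nf^m_n$ be defined as for a root, and put $\Lambda^T_m=\int f^m\,d\nu^T_{m-1}$. We write $\|\cdot\|_2$ for the $L^2$ norm.

\begin{lem}[Size of the new problems]\label{lem:size}
For each fixed level $m$ we have $\|\Lambda^T_m\|_2\leq9$.
\end{lem}
\begin{proof}
Let $h_i$ be the sum of $a_n$ over the $n\geq m$ with $\gamma(m,n)=i$. Then $0\leq h_i\leq1$, and $\int h_i\,d\nu\leq2^{1-i}$ by \eqref{eq:light}. So $h_i$ has norm at most $2^{(1-i)/2}$ in $L^2(\nu)$. Hence $f^m$ has norm at most $\sum_i2^{i/4}2^{(1-i)/2}\leq9$. By Lemma \ref{lem:sample}(i), $\Lambda^T_m$ is an average of variables distributed as a conditional expectation of $f^m$, and so its norm is no larger.
\end{proof}

We can now prove clause (ii). Let $R$ be the sum over $n\leq N$ of the second term in \eqref{eq:pay}. By Lemma \ref{lem:principal}, and since $2^{-\floor{(j-1)/4}}\leq2^{1-j/4}$,
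\[
R\leq\sum_{j\geq1}\big(2^{1-j/4}+\mathbf 1_{E_{j-1}}\big)\sum_{m\ j\text{-principal}}\ \sum_{n\leq N}b^m_n.
\]
Condition on $u^1,\dots,u^{2k}$. This fixes the roots, their sources and the events $E_j$, while the bits at multiples of $2^{d+1}$ remain uniformly distributed. By Lemma \ref{lem:norm} and the induction hypothesis, a root $m$ of type $A$ satisfies
\[
\E\Big[\sum_{n\leq N}b^m_n\ \Big|\ u^1,\dots,u^{2k}\Big]\leq5\,(1+64\Lambda^B_m)\cdot F\cdot4^{d+1},
\]
and symmetrically for type $B$. Put $S^A_j=\sum_{m\in Q^A_j}(1+64\Lambda^B_m)$, and define $S^B_j$ symmetrically. Then
\[
\E\,R\leq5F\cdot4^{d+1}\sum_{T\in\{A,B\}}\ \sum_{j\geq1}\Big(2^{1-j/4}\,\E\,S^T_j+\E\big[\mathbf 1_{E_{j-1}}S^T_j\big]\Big).
\]
The set $Q^A_j$ is independent of the variables $\Lambda^B_m$; this is the reason for having two teams. Conditioning on $Q^T_j$ and using Lemmas \ref{lem:few} and \ref{lem:size}, we obtain
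\[
\E\,S^T_j\leq600\,C\cdot2^{j/8}/k\qquad\text{and}\qquad\|S^T_j\|_2\leq600\cdot2^{22+j}.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:rare}, it follows that $\E\,R\leq\kappa(k)\cdot F\cdot4^{d+1}$, where
\[
\kappa(k)=6000\sum_{j\geq1}\Big(\frac{2C}{k}\,2^{-j/8}+2^{22+j}\cdot2^{(21+j)/2}\cdot2^{-jk/256}\Big).
\]
This depends only on $k$, and tends to $0$ as $k\to\infty$. Fix $k$ with $\kappa(k)\leq1/8$.

The rest of the cost comes from the levels $n\leq d$, the unsettled levels, and the first term in \eqref{eq:pay}. By Lemma \ref{lem:sample} it is at most
\[
d+2k\cdot16D+2k\cdot2^{11}D^2\leq C'\cdot4^d,
\]
where $C'\geq1$ depends only on $k$. With $F=2C'$ we obtain
\[
\sum_{n\leq N}\E\,b_n\leq C'\cdot4^d+F\cdot4^{d+1}/8=F\cdot4^d.
\]
This completes the induction. Proposition \ref{prop:main} is proved, and with it Theorems \ref{thm:general} and \ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:neg}}
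Here we exploit descriptions that arrive late. We first force each $x$ to commit to a short list of candidates for $Y$. We then lower the complexity of many of these candidates at much smaller lengths.

Let $h(n)=n+g(n)$ and $\beta_n(x)=2^{n-K(x\restr_n)}$, so that $\sum_n\int\beta_n\,d\lambda\leq1$. We enumerate left-c.e.\ functions $A_n(y)$, depending only on $y\restr_{h(n)}$, with $\sum_n\int A_n\,d\lambda\leq1$. For each string $\sigma$ and each positive integer $c$ we meet the following requirement:
\[
\text{for some $\tau$ extending $\sigma$, no $y$ has $A_n(y)\leq c\,\beta_n(\tau)$ for all $n\leq|\tau|$.}
\]
This suffices. By finite extensions we obtain $X$ such that no $Y$ has $A_n(Y)=O(\beta_n(X))$. But Lemma \ref{lem:coding} gives $A_n(y)=O(2^{h(n)-K(y\restr_{h(n)})})$, so any $Y$ satisfying the inequality in the theorem would have this property.

Give each requirement a rational allowance $\varepsilon>0$, so that the allowances sum to at most 1. It will enumerate functions $a_n$ with $\sum_n\int a_n\,d\lambda\leq1$ and contribute $\varepsilon a_n$ to $A_n$.

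Fix $\sigma,c,\varepsilon$. In the rest of this section $x$ is uniformly distributed among the extensions of $\sigma$. Put $B_n=(c/\varepsilon)\beta_n$ and $C=\lceil2^{|\sigma|}c/\varepsilon\rceil$, so that $\sum_n\E\,B_n\leq C$. Let
\[
\ell=8C,\qquad p=\frac1{200C},\qquad q=\frac{p^\ell}4,\qquad\eta=\frac{q^2}{10\ell},\qquad R=\Big\lfloor\frac1{22pq}\Big\rfloor.
\]
Choose $|\sigma|<n_1<\cdots<n_R$ with $2^{-g(n_1)}\ell/\eta\leq p$, and let $L=h(n_R)$. Assign distinct levels $n(v)>L$ to the strings $v$ of length $L$, and let $N$ be the largest of these levels.

We start by setting $a_{n(v)}=1/2$ on the reals extending $v$, for each $v$. This has total integral $1/2$. At any moment, the \emph{list} $S(x)$ consists of those $v$ for which the current approximation to $B_{n(v)}(x)$ is at least $1/2$. Lists only grow, and $\E\,|S(x)|\leq2C$.

Call $x$ \emph{short} if $|S(x)|\leq\ell$. A set $H$ of strings \emph{traps} $x$ if $x$ is short and every member of $S(x)$ has a prefix in $H$.

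\begin{lem}[Trapping]\label{lem:trap}
At any moment, and for each $r\leq R$, there is a set $H$ of strings of length $h(n_r)$, of measure at most $11p$, with the following property. For at least a quarter of the strings $\tau$ of length $n_r$ extending $\sigma$, it traps at least a fraction $q$ of the $x$ extending $\tau$.
\end{lem}
\begin{proof}
At least three quarters of the $x$ are short. So at least half of the $\tau$ are \emph{typical}, in the sense that at least half of their extensions are short.

Call a string $z$ of length $h(n_r)$ \emph{popular for $\tau$} if at least a fraction $\eta$ of the $x$ extending $\tau$ are short and have an extension of $z$ in their list. At most $\ell/\eta$ strings are popular for each $\tau$. So all popular strings together have measure at most $2^{-g(n_r)}\ell/\eta\leq p$. Put them into $H$, and put each other string of length $h(n_r)$ into $H$ independently with probability $p$.

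Let $\tau$ be typical, and let $\phi$ be the fraction of its extensions that are trapped. The mean of $\phi$ is at least $p^\ell/2=2q$. The events that two given short reals are trapped are independent, unless their lists have a common prefix of length $h(n_r)$ that is not popular for $\tau$. This exception concerns at most a fraction $\ell\eta$ of all pairs. So $\phi$ has variance at most $\ell\eta$, and by Chebyshev's inequality $\Pr[\phi<q]\leq\ell\eta/q^2=1/10$.

By Markov's inequality, with probability at least $4/5$ we have $\phi\geq q$ for at least half of the typical $\tau$. With probability at least $9/10$, the random part of $H$ has measure at most $10p$. Some outcome has both properties.
\end{proof}

We now play rounds $r=1,\dots,R$. In round $r$ we search for $H$ as in Lemma \ref{lem:trap}, and set $a_{n_r}=q$ on the reals with a prefix in $H$. We then wait until, for every $x$, some $y$ satisfies $a_n(y)\leq B_n(x)$ for all $n\leq N$ under the current approximations. The total integral of the $a_n$ never exceeds $1/2+11pqR\leq1$. If a wait never ends, the requirement is met by a string of length $N$, because the finitely many relevant values of $K$ eventually settle.

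Suppose that the wait in round $r$ ends. Any $y$ which now works for $x$ has $y\restr_L\in S(x)$. So for each $\tau$ supplied by Lemma \ref{lem:trap}, either $B_{n_r}(\tau)\geq q$, or every trapped $x$ extending $\tau$ has acquired a new member of its list. Hence $\E\,B_{n_r}$, added to half the increase of $\E\,|S(x)|$ in this round, is at least $q/8$. If all $R$ waits ended, we would have
\[
C\geq\sum_{r\leq R}\E\,B_{n_r}+\tfrac12\,\E\,|S(x)|\geq Rq/8>C.
\]
So some wait never ends. This meets the requirement and proves Theorem \ref{thm:neg}.

\section{Concluding remarks}
We have shown that random reals bound the initial segment complexity of all reals, with constant error, as long as their own complexity is measured by a computable upper bound on $K$. The proof of Theorem \ref{thm:general} relativises to any oracle $W$, with $K^W$ in place of $K$. Since $K$-trivial sets are low for $K$ \cite{Nies}, the function $I$ in Theorem \ref{thm:main} may therefore be computable from a $K$-trivial set. Zhao \cite{Zhao} removes an oracle in the same way.

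Our two theorems constrain any solution to the question of Miller and Nies. By Theorem \ref{thm:main}, a negative answer cannot be witnessed by descriptions of $Y$ that run within a single computable time bound. By Theorem \ref{thm:neg}, a positive answer must make use of the fact that the two initial segments being compared have the same length. Theorem \ref{thm:general} makes no use of this fact, so a further idea would be needed.

\end{document}
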